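\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Bernstein Inequalities by Monotonicity]{Bernstein-type Inequalities under an Iterated Poincar\'e Gap:\\ A Proof by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernstein-type inequality of Huang and Li for non-reversible Markov chains with an iterated Poincar\'e gap. Once a drift is subtracted from the observable, the exponential moment of the sum is nonincreasing in time, and Markov's inequality finishes the proof. The argument has no error terms to estimate, improves the constant in discrete time, and needs no continuity assumption in continuous time.
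\end{abstract}

\maketitle

\section{Introduction}

Time averages along an ergodic Markov chain converge to equilibrium means, and a concentration inequality says how unlikely a given error is after finitely many steps. Let $\{Z_k\}_{k\geq1}$ be a Markov chain, reversible or not, with transition operator $P$ and invariant distribution $\mu$. Let $f$ have mean zero and variance at most $\sigma^2$ under $\mu$, with $|f|\leq M$. We study the tails of $\frac1n\sum_{k=1}^nf(Z_k)$ when the only information on $P$ is that its \emph{iterated Poincar\'e gap} (IP gap)
\[
\eta_p:=\inf\left\{\frac{\|Ph-h\|_\mu}{\|h\|_\mu}:\ h\in L_{2,\mu},\ \int h\dd\mu=0,\ h\neq0\right\}
\]
is positive. Here $\|\cdot\|_\mu$ is the norm of $L_{2,\mu}=L^2(\mu)$. The main theorem of Huang and Li \cite[Theorem 2.4]{HL} states that, if $Z_1\sim\nu$, $p\in[1,\infty]$ and $q=p/(p-1)$, then
\begin{equation}\label{eq:HL}
\PP_\nu\left\{\left|\frac1n\sum_{k=1}^nf(Z_k)\right|\geq\delta\right\}
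\leq 2\left\|\frac{\mathrm d\nu}{\mathrm d\mu}\right\|_{L_{p,\mu}}
\exp\left(-\frac{n\,\eta_p\,\delta^2}{4qM\sqrt{(2+6\eta_p)^2\sigma^2+\delta^2}}\right).
\end{equation}
This paper gives a simpler proof of \eqref{eq:HL}, which also replaces $2+6\eta_p$ by $2$.

Bernstein inequalities for non-reversible chains have usually been stated in terms of the absolute spectral gap \cite{Lezaud,JSF} or the pseudo spectral gap \cite{Paulin}. The recent short proof of Hoeffding's inequality in \cite{Kachaiev} also uses the former. Both gaps vanish for periodic chains, whereas $\eta_p>0$ for every finite irreducible chain. The quantity $\eta_p$ appears in work of Dinwoodie \cite{Dinwoodie}. Chatterjee \cite{Chatterjee} showed that it governs the variance of time averages, and Xu \cite{Xu} extended this to general Markov processes.

We know of two earlier proofs of Bernstein-type bounds under the IP gap alone. Huang and Li \cite{HL} expand the increment of the moment generating function (mgf) from time $n$ to time $n+1$, estimate the main term and the remainder separately, and solve the resulting recursion. Zhu \cite{Zhu} inverts a perturbed generator, shows by a continuation argument that the inverse preserves positivity, and then passes from a Laplace transform to a fixed time. For stationary chains Zhu obtains the bound
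\begin{equation}\label{eq:Zhu}
4\exp\left(-\frac{n\,\eta_p\,\delta^2}{160(\sigma^2+M\delta)}\right).
\end{equation}
This has the classical variance proxy $\sigma^2$, which answers a question in \cite{HL}. It does not imply \eqref{eq:HL}, since it is weaker when $\sigma$ is close to $M$.

Our proof shows that, for $g=\theta(f-\delta/2)$ and a suitable $\theta>0$, the stationary expectation of $\e^{g(Z_1)+\dots+g(Z_n)}$ is nonincreasing in $n$. One ingredient is taken from Huang and Li: the conditional expectation of this variable given $Z_1$ is almost invariant under $P$, so the IP gap forces it to be almost constant. The new step is to go backward in time, by deleting the first factor. The remainder is then a multiple of $\e^{-g}-1+g\geq0$ and can be discarded. This makes the expansion of the increment, the estimates of its remainder and the growth recursion unnecessary, and no resolvent is used.

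The same reasoning applies to a stationary continuous-time process with IP gap $\eta_p$. It recovers \cite[Theorem 3.4]{HL}, without the weak continuity hypothesis made there, and the bounds in discrete and continuous time become identical.

Section \ref{sec:discrete} proves the discrete-time theorem and Section \ref{sec:continuous} the continuous-time one. Appendix \ref{sec:uniform}, which neither proof needs, derives a sharper and time-uniform form of \eqref{eq:Zhu} by a similarly short argument.

\section{Concentration inequalities for discrete-time Markov chains}\label{sec:discrete}

\subsection{Setting}
Let $P$ be a Markov kernel on a Polish space $\Omega$ with invariant distribution $\mu$. We write $\mu(h)=\int h\dd\mu$, and we use $\E_z$ and $\E_\nu,\PP_\nu$ for the chain $\{Z_k\}_{k\geq1}$ started from a point $z$ and from a law $\nu$. Invariance and Jensen's inequality give $\mu(Ph)=\mu(h)$ and $\|Ph\|_\mu\leq\|h\|_\mu$. We assume that $P$ has an IP gap $\eta_p>0$, so that
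\begin{equation}\label{eq:IP}
\eta_p\Var_\mu[h]^{1/2}\leq\|Ph-h\|_\mu\quad\text{for all }h\in L_{2,\mu}.
\end{equation}
Throughout, $M,\sigma\in(0,\infty)$ and $f:\Omega\to\mathbb R$ is a measurable function with
\begin{equation}\label{eq:f}
\mu(f)=0,\qquad |f|\leq M,\qquad \Var_\mu[f]\leq\sigma^2.
\end{equation}
We will use the following form of $|\tanh s|\leq|s|$, obtained by taking $s=(x-y)/2$:
\begin{equation}\label{eq:tanh}
|\e^x-\e^y|\leq\tfrac12|x-y|\,(\e^x+\e^y),\qquad x,y\in\mathbb R.
\end{equation}

\subsection{Exponential moment bound}
Fix $\delta>0$ and put
\begin{equation}\label{eq:g}
\theta:=\frac{\eta_p\,\delta}{2M\sqrt{4\sigma^2+\delta^2}},\qquad g:=\theta\left(f-\frac\delta2\right).
\end{equation}
The mean of $g$ is negative. The next lemma says that it stays nonpositive under an almost constant weight.

\begin{lemma}\label{lem:sign}
If $u\geq0$ is bounded and $\eta_p\Var_\mu[u]^{1/2}\leq2\theta M\|u\|_\mu$, then $\mu(gu)\leq0$.
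\end{lemma}

\begin{proof}
The hypothesis reads $(4\sigma^2+\delta^2)\Var_\mu[u]\leq\delta^2(\Var_\mu[u]+\mu(u)^2)$, that is, $4\sigma^2\Var_\mu[u]\leq\delta^2\mu(u)^2$. Since $\mu(f)=0$, the Cauchy--Schwarz inequality gives $\mu(fu)\leq\sigma\Var_\mu[u]^{1/2}\leq\frac\delta2\mu(u)$.
\end{proof}

\begin{proposition}\label{prop:discrete}
For every $n\geq1$, we have $\E_\mu\big[\e^{g(Z_1)+\dots+g(Z_n)}\big]\leq1$.
\end{proposition}

\begin{proof}
Let $u_0:=1$ and $u_n(z):=\E_z[\e^{g(Z_1)+\dots+g(Z_n)}]$. By the Markov property,
\[
Pu_n(z)=\E_z\big[\e^{g(Z_2)+\dots+g(Z_{n+1})}\big]\qquad\text{and}\qquad u_n=\e^{g}Pu_{n-1}.
\]
The exponents in $Pu_n$ and $u_n$ differ by $|g(Z_{n+1})-g(Z_1)|\leq2\theta M$. Hence \eqref{eq:tanh} gives $|Pu_n-u_n|\leq\theta M(Pu_n+u_n)$, and so $\|Pu_n-u_n\|_\mu\leq2\theta M\|u_n\|_\mu$. By \eqref{eq:IP} and Lemma \ref{lem:sign}, $\mu(gu_n)\leq0$. Since $\e^{-g}\geq1-g$, it follows that
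\begin{equation}\label{eq:monotone}
\mu(u_{n-1})=\mu(Pu_{n-1})=\mu(\e^{-g}u_n)\geq\mu(u_n)-\mu(gu_n)\geq\mu(u_n).
\end{equation}
Thus $\mu(u_n)\leq\mu(u_0)=1$.
\end{proof}

\subsection{Bernstein-type tail bound}
The tail bound now follows from Markov's inequality.

\begin{theorem}\label{thm:discrete}
Let $P$ have invariant distribution $\mu$ and IP gap $\eta_p>0$, and let $f$ satisfy \eqref{eq:f}. Let $\nu\ll\mu$ with $\mathrm d\nu/\mathrm d\mu\in L_{p,\mu}$ for some $p\in[1,\infty]$, and let $q=p/(p-1)$. Then, for all $n\geq1$ and $\delta\geq0$,
\[
\PP_\nu\left\{\left|\frac1n\sum_{k=1}^nf(Z_k)\right|\geq\delta\right\}
\leq 2^{1/q}\left\|\frac{\mathrm d\nu}{\mathrm d\mu}\right\|_{L_{p,\mu}}
\exp\left(-\frac{n\,\eta_p\,\delta^2}{4qM\sqrt{4\sigma^2+\delta^2}}\right).
\]
In particular, \eqref{eq:HL} holds.
\end{theorem}

\begin{proof}
If $\delta=0$ or $p=1$, the right-hand side is at least $1$, so assume $\delta>0$ and $p>1$. When $\sum_{k=1}^nf(Z_k)\geq n\delta$, we have $\sum_{k=1}^ng(Z_k)\geq n\theta\delta/2$. By Proposition \ref{prop:discrete} and Markov's inequality, this has $\PP_\mu$-probability at most $\e^{-n\theta\delta/2}$. The same holds for $-f$, so the event $A$ in the statement satisfies $\PP_\mu(A)\leq2\e^{-n\theta\delta/2}$. H\"older's inequality then gives
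\[
\PP_\nu(A)=\E_\mu\left[\frac{\mathrm d\nu}{\mathrm d\mu}(Z_1)\,\mathbf 1_A\right]\leq\left\|\frac{\mathrm d\nu}{\mathrm d\mu}\right\|_{L_{p,\mu}}\big(2\e^{-n\theta\delta/2}\big)^{1/q},
\]
which is the claim, by \eqref{eq:g}.
\end{proof}

We compare this with the proof of \cite[Proposition 2.2]{HL}. Our $u_n$ is a constant multiple of the function $G_n$ used there, and the bound on $\Var_\mu[u_n]$ is theirs, although \eqref{eq:tanh} lets us skip their integral formula for $(P-I)G_n$. They write the increment of the mgf as a covariance plus a remainder involving $\mu(|f|G_n)$. Controlling that remainder takes a smallness reduction, a numerical inequality and a second covariance estimate, and it produces the term $6\eta_p$ in \eqref{eq:HL}. The line \eqref{eq:monotone} replaces all of this, together with the recursion.

Their mgf bound is recovered as well. As $\delta$ ranges over $(0,\infty)$, the parameter $\theta$ ranges over $(0,\eta_p/(2M))$, and Proposition \ref{prop:discrete} becomes
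\[
\E_\mu\big[\e^{\theta\sum_{k=1}^nf(Z_k)}\big]\leq\exp\left(\frac{2n\sigma M\theta^2}{\sqrt{\eta_p^2-4\theta^2M^2}}\right).
\]
This is \cite[Corollary 2.3]{HL} with $2$ in place of $2+6\eta_p$.

\section{Concentration inequalities for continuous-time Markov processes}\label{sec:continuous}

The proof in \cite{HL} has no remainder in continuous time, so there is less to remove here. We avoid computing the generator on the conditional mgf and differentiating the mgf, which are the two steps where \cite{HL} uses a continuity hypothesis.

\subsection{Setting}
Let $(Z_t)_{t\geq0}$ be a Markov process on $\Omega$ with semigroup $(P_t)_{t\geq0}$ and invariant distribution $\mu$. We take the process to be jointly measurable, so that time integrals are defined. Its generator is $\mL h=\lim_{\varepsilon\downarrow0}(P_\varepsilon h-h)/\varepsilon$, and it has an IP gap $\eta_p>0$ if
\begin{equation}\label{eq:IPc}
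\eta_p\Var_\mu[h]^{1/2}\leq\|\mL h\|_\mu\quad\text{for all $h\in L_{2,\mu}$ in the domain of $\mL$}.
\end{equation}
The limit may be read pointwise, as in \cite{HL}, or in $L_{2,\mu}$. We apply \eqref{eq:IPc} only to bounded functions for which the limit is uniform.

\subsection{Exponential moment bound}
Let $f$, $\theta$ and $g$ be as in \eqref{eq:f} and \eqref{eq:g}. Lemma \ref{lem:sign} does not involve the dynamics, so it remains available.

\begin{proposition}\label{prop:continuous}
For every $t\geq0$, we have $\E_\mu\big[\e^{\int_0^tg(Z_s)\dd s}\big]\leq1$.
\end{proposition}

\begin{proof}
Let $u_t(z):=\E_z[\e^{\int_0^tg(Z_s)\dd s}]$. Moving the interval $[0,t]$ to $[\tau,t+\tau]$ changes the exponent by at most $2\theta M\tau$. Hence the Markov property and \eqref{eq:tanh} give
\[
|P_\tau u_t-u_t|\leq\theta M\tau\,(P_\tau u_t+u_t).
\]
In particular, $s\mapsto P_su_t$ is continuous in the supremum norm. By the fundamental theorem of calculus, the usual semigroup average $v_\tau:=\frac1\tau\int_0^\tau P_su_t\dd s$ therefore satisfies $\mL v_\tau=(P_\tau u_t-u_t)/\tau$, and $v_\tau\to u_t$ uniformly as $\tau\downarrow0$. By \eqref{eq:IPc}, $\eta_p\Var_\mu[v_\tau]^{1/2}\leq2\theta M\|u_t\|_\mu$. Letting $\tau\downarrow0$ and applying Lemma \ref{lem:sign}, we get $\mu(gu_t)\leq0$ for every $t\geq0$. Finally, along every path,
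\[
\e^{\int_0^tg(Z_r)\dd r}=1+\int_0^tg(Z_s)\,\e^{\int_s^tg(Z_r)\dd r}\dd s.
\]
Taking $\E_\mu$ and using stationarity, we obtain $\mu(u_t)=1+\int_0^t\mu(gu_{t-s})\dd s\leq1$.
\end{proof}

\subsection{Bernstein-type tail bound}
The following result contains \cite[Theorem 3.4]{HL}.

\begin{theorem}\label{thm:continuous}
Let $(Z_t)_{t\geq0}$ have invariant distribution $\mu$ and IP gap $\eta_p>0$, and let $f,\nu,p,q$ be as in Theorem \ref{thm:discrete}. Then, for all $t>0$ and $\delta\geq0$,
\[
\PP_\nu\left\{\left|\frac1t\int_0^tf(Z_s)\dd s\right|\geq\delta\right\}
\leq 2^{1/q}\left\|\frac{\mathrm d\nu}{\mathrm d\mu}\right\|_{L_{p,\mu}}
\exp\left(-\frac{t\,\eta_p\,\delta^2}{4qM\sqrt{4\sigma^2+\delta^2}}\right).
\]
\end{theorem}

\begin{proof}
Again assume $\delta>0$ and $p>1$. Proposition \ref{prop:continuous} and Markov's inequality, applied to $f$ and to $-f$, bound the $\PP_\mu$-probability of the event by $2\e^{-t\theta\delta/2}$. H\"older's inequality passes from $\mu$ to $\nu$ as before.
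\end{proof}

\appendix

\section{A time-uniform bound with the classical variance proxy}\label{sec:uniform}

The product $M\sigma$ in Theorem \ref{thm:discrete} arises because shifting a finite sum changes both of its ends, and we bounded the change by a constant. The supremum of all partial sums has only one end. Using it gives the variance proxy $\sigma^2$, first obtained by Zhu \cite{Zhu}, with smaller constants than \eqref{eq:Zhu} and for all later times at once. The recursion for the supremum is Lindley's \cite{Lindley}, and the second step below adapts Garsia's proof of the maximal ergodic theorem \cite{Garsia}.

\begin{theorem}
In the setting of Section \ref{sec:discrete}, for all $n\geq1$ and $\delta>0$,
\[
\PP_\mu\left\{\left|\frac1m\sum_{k=1}^mf(Z_k)\right|\geq\delta\ \text{ for some }m\geq n\right\}\leq4\exp\left(-\frac{n\,\eta_p\,\delta^2}{8\sigma^2+4M\delta}\right).
\]
\end{theorem}

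\begin{proof}
We may assume $\delta\leq M$, since otherwise the event is empty. Put
\[
\alpha:=\frac\delta2,\qquad\lambda:=\frac{\eta_p\,\alpha}{2\sigma^2+2M\alpha},\qquad\xi:=\lambda(f-\alpha),\qquad K:=n\lambda\alpha=\frac{n\,\eta_p\,\delta^2}{8\sigma^2+4M\delta}.
\]
Let $W_N:=\max_{0\leq m\leq N}\sum_{k=1}^m\xi(Z_k)$, $W:=\sup_NW_N\in[0,\infty]$ and $V:=\min\{W,K\}$. A prime denotes the same function of the shifted path $(Z_2,Z_3,\dots)$. Set $u(z):=\E_z[\e^V]$, $a:=\mu(u)$ and $s:=\Var_\mu[u]^{1/2}$.

First, $W=\max\{0,\xi(Z_1)+W'\}$ and $W'\geq0$, so $|V'-V|\leq|\xi(Z_1)|$. By \eqref{eq:tanh}, $|Pu-u|\leq|\xi|w$, where $w:=(Pu+u)/2$ satisfies $\|w-a\|_\mu\leq s$. Thus \eqref{eq:IP} gives
\[
\eta_ps\leq\|\xi w\|_\mu\leq\lambda\sqrt{\sigma^2+\alpha^2}\,a+\lambda(M+\alpha)s.
\]
Since $M\geq2\alpha$, we have $\eta_p/\lambda-M-\alpha\geq(2\sigma^2+\alpha^2)/\alpha\geq2\sigma\sqrt{\sigma^2+\alpha^2}/\alpha$. Hence $\sigma s\leq\alpha a/2$.

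Second, $W_N\leq\xi(Z_1)+W_N'$ whenever $W_N>0$. So, for $x\geq0$,
\[
(W_N-x)_+\leq\xi(Z_1)\mathbf 1_{\{W_N>x\}}+(W_N'-x)_+.
\]
Take $\E_\mu$, cancel the two equal terms, and let $N\to\infty$ to get $\E_\mu[\xi(Z_1)\mathbf 1_{\{W>x\}}]\geq0$. Integrating against $\e^x\dd x$ over $(0,K)$ gives $\mu(\xi(u-1))\geq0$. Therefore
\[
\alpha(a-1)\leq\mu(fu)\leq\sigma s\leq\alpha a/2,
\]
and $a\leq2$. If $\sum_{k=1}^mf(Z_k)\geq m\delta$ for some $m\geq n$, then $V=K$. By Markov's inequality this has probability at most $2\e^{-K}$. Adding the same bound for $-f$ completes the proof.
\end{proof}

\end{document}
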